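\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gG}{\mathfrak{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fm}{\mathsf{m}}
\newcommand{\fu}{\mathsf{u}}
\newcommand{\fv}{\mathsf{v}}
\newcommand{\rank}[1]{\mathsf{rank}\left[#1\right]}

\begin{document}

\title{Convergence to Haar Measure for Cellular Automata on Nilpotent Groups: A Short Proof}
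\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $\cB$ is a finite nilpotent group and $\M$ is a lattice, then a group word defines a cellular automaton on $\cB^\M$. A theorem of Pivato says that, for suitable words, the iterates of a harmonically mixing measure converge to Haar measure along a set of times of density one.

We give a short proof from first principles. One identity reduces the theorem to the diffusion of characters on abelian groups, and we prove diffusion by an induction on the number of terms of a polynomial. The proof yields the exact condition on the word. We also make two necessary corrections to the original statement.
\end{abstract}

\section{Introduction}

Let $\M=\Z^D\times\N^E$, with $D+E\geq1$, and let $\cB$ be a nontrivial finite group. The {\bf Haar measure} $\eta$ on the configuration space $\cB^\M$ makes the sites independent and uniformly distributed. Fix sites $\fv_1,\ldots,\fv_J\in\M$, with repetitions allowed, and integers $n_1,\ldots,n_J$. These define a {\bf multiplicative cellular automaton} $\gG:\cB^\M\to\cB^\M$ by
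\begin{equation}\label{word}
 \gG(\bb)_\fm \ = \ b_{\fm+\fv_1}^{n_1}\, b_{\fm+\fv_2}^{n_2}\cdots b_{\fm+\fv_J}^{n_J}.
\end{equation}
This formula makes sense over any group, and we use the letter $\gG$ for all of them. Let $\V=\{\fv_1,\ldots,\fv_J\}$, and let $\ell_\fv=\sum_{\fv_j=\fv}n_j$ be the {\bf total exponent} of $\fv\in\V$. We call $\gG$ {\bf nondegenerate} over $\cB$ if, for each prime $p$ dividing $|\cB|$, at least two total exponents are nonzero mod $p$.

\begin{example}
(a) If $|\V|\geq2$ and every $\ell_\fv$ is coprime to $|\cB|$, then $\gG$ is nondegenerate. The basic instance is the word $b_0b_1$.

(b) The word $b_0b_1b_2b_1^{-1}$ is nondegenerate over every group, although $\ell_1=0$.
\end{example}

We say that $\gG$ {\bf randomizes} a probability measure $\mu$ if $\gG^j\mu\to\eta$ in the weak* topology as $j\to\infty$ within some set $\J\subset\N$ of density one. The Ces\`aro averages of $\gG^n\mu$ then converge to $\eta$ as well.

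For abelian $\cB$, the Fourier approach to randomization goes back to Lind \cite{Lind}. Pivato and Yassawi \cite{PY1,PY2} divided the problem into a property of the measure, \emph{harmonic mixing}, and a property of the automaton, \emph{diffusion}. They proved diffusion by studying binomial coefficients mod $p$. Hellouin de Menibus, Salo and Theyssier \cite{HST} later characterized diffusion by the absence of solitons. Recently Sablik and Sep\'ulveda \cite[\S4]{SS} simplified the argument of \cite{PY1} for $\M=\Z$. They locate a nonzero coefficient for each occurrence of a certain pattern among the base-$p$ digits of the time, and then estimate how often the pattern occurs.

For nilpotent $\cB$, Pivato \cite[Theorem 21]{Piv} proved that the automata of Example 1(a) randomize products of harmonically mixing measures on the factors of the upper central series. This is the theorem we reprove. The proof in \cite{Piv} decomposes $\gG$ as a skew product, develops relative versions of diffusion and of the convergence theorem, and inducts on the nilpotency class. It imports abelian diffusion from \cite{PY2}.

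The printed statement in \cite{Piv} needs two corrections. It leaves the assumption $|\V|\geq2$ unstated, and it admits the entire weak*-closed convex hull of the product measures, which contains a point mass fixed by $\gG$. Example \ref{sharp} gives the counterexamples. Corollary \ref{pivato} covers the convex hull, which is what the argument of \cite{Piv} establishes. It also covers arbitrary mixtures, limits in norm, and weak* limits with a uniform mixing rate.

\medskip

In \S\ref{S:diffusion} we prove abelian diffusion, in all dimensions at once. We use no digit expansions, and we never compute or locate a nonzero coefficient. In \S\ref{S:measure} we deduce the nilpotent theorem from a single identity, without skew products, relative diffusion, or induction on the class. The major results are Lemma \ref{terms} and Theorem \ref{main}. Their proofs rely only on elementary algebra and on the basic facts about characters of compact abelian groups.

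Several ingredients are borrowed. The effect of a central factor on $\gG$ is the idea behind Part 3 of Proposition 8 in \cite{Piv}, which builds on Moore \cite{Moore}. The Frobenius factorization $P^{s+qm}=P^s(P^q)^m$ is standard in this subject (see \cite{SS}), and the reduction to a single prime is adapted from \cite{PY2}. Sorting exponents by their residues is a classical device in characteristic $p$ \cite{Christol,Derksen}, and related bounds on numbers of terms occur in coding theory \cite{MCJ}. What we contribute is the induction in Lemma \ref{terms} and the direct passage from it to nilpotent groups.

\section{Diffusion}\label{S:diffusion}

Let $p$ be prime. In this section, a {\bf polynomial} is a Laurent polynomial over $\Z_{/p}$ in $D+E$ variables. These form an integral domain. Let $w(f)$ be the number of nonzero terms of $f$.

\begin{lemma}\label{terms}
Let $f$ and $P$ be polynomials with $f\neq0$ and $w(P)\geq2$. For every integer $r\geq0$, the set $\E=\{n\in\N\;;\;w(fP^n)\leq r\}$ has density zero.
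\end{lemma}

\begin{proof}
We induct on $r$, for all pairs $(f,P)$ simultaneously. If $r=0$, then $\E$ is empty. Suppose $r\geq1$.

Choose a variable $t$ whose exponent is not the same in all terms of $P$. For $g\neq0$, let $d(g)$ be the largest exponent of $t$ in $g$ minus the smallest. Then $d(P)\geq1$ and, since there are no zero divisors,
\[
 d(fP^s) \ = \ d(f)+s\cdot d(P).
\]
Let $q$ be a power of $p$. The right-hand side is divisible by $q$ for at most $d(P)$ values of $s\in\{0,\ldots,q-1\}$.

Fix any other $s$ in this range. The exponents of $t$ in $fP^s$ are then not all congruent mod $q$. So $fP^s=g+h$ with $g,h\neq0$, where $g$ collects the terms whose exponent of $t$ lies in one residue class, and $h$ collects the rest. In characteristic $p$, the polynomial $P^q$ is obtained from $P$ by multiplying every exponent by $q$. Thus $w(P^q)\geq2$, and multiplication by $P^q$ keeps the residue classes apart. Hence, for all $m\in\N$,
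\[
 w(fP^{s+qm}) \ = \ w\bigl(g\,(P^q)^m\bigr)+w\bigl(h\,(P^q)^m\bigr)
 \ \geq \ w\bigl(g\,(P^q)^m\bigr)+1.
\]
By the induction hypothesis for $(g,P^q)$, the set $\{m\;;\;s+qm\in\E\}$ has density zero.

The upper density of $\E$ is therefore at most $d(P)/q$. Let $q\to\infty$.
\end{proof}

Let $\cA$ be a finite abelian group. A {\bf character} of $\cA^\M$ is a function $\chi(\ba)=\prod_{\fm}\chi_\fm(a_\fm)$, where the $\chi_\fm$ are characters of $\cA$ and only finitely many are nontrivial. The number of nontrivial ones is the {\bf rank} of $\chi$. Since $\gG$ is an endomorphism of $\cA^\M$, each $\chi\circ\gG^n$ is again a character.

\begin{cor}[Diffusion]\label{diffusion}
Suppose $\gG$ is nondegenerate over $\cA$, and $\chi$ is a nontrivial character of $\cA^\M$. For every $r\in\N$, the set $\{n\;;\;\rank{\chi\circ\gG^n}\leq r\}$ has density zero.
\end{cor}

\begin{proof}
Replacing $\chi$ by a power of itself cannot increase $\rank{\chi\circ\gG^n}$. So we may assume that $\chi$ has prime order $p$, which divides $|\cA|$. Choose $a\in\cA$ with $\chi_\fm(a)\neq1$ for some $\fm$. To each character $\psi$ with $\psi^p=1$, attach the polynomial
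\[
 f_\psi=\sum_{\fm}\gamma_\fm x^\fm,
 \qquad\text{where}\quad \psi_\fm(a)=\exp(2\pi i\gamma_\fm/p).
\]
Then $f_\chi\neq0$ and $\rank{\psi}\geq w(f_\psi)$. Let $P=\sum_\fv\ell_\fv x^\fv$, reduced mod $p$; by nondegeneracy, $w(P)\geq2$. Since $(\psi\circ\gG)_\fu=\prod_{\fm+\fv=\fu}\psi_\fm^{\ell_\fv}$, we have $f_{\psi\circ\gG}=f_\psi P$. Thus $\rank{\chi\circ\gG^n}\geq w(f_\chi P^n)$, and Lemma \ref{terms} applies.
\end{proof}

\section{Convergence of Measures}\label{S:measure}

\subsection{Nilpotent Groups}

Let $\cB$ be nilpotent, with upper central series $\{e\}=\cZ_0\subset\cdots\subset\cZ_K=\cB$. Put $\cQ_k=\cZ_k/\cZ_{k-1}$ and $\cC_k=\cB/\cZ_k$, so that $\cQ_k$ is central in $\cC_{k-1}$, with quotient $\cC_k$. Fix sections $\varsigma_k:\cC_k\to\cC_{k-1}$ of the quotient maps; they need not be homomorphisms. For $\bb\in\cB^\M$, let $\bc_k$ be its image in $\cC_k^\M$, and define its $k$th {\bf layer} $\ba_k\in\cQ_k^\M$, site by site, by
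\[
 \bc_{k-1} \ = \ \ba_k\cdot\varsigma_k(\bc_k).
\]
Specifying $\bc_{k-1}$ is the same as specifying $(\ba_k,\ldots,\ba_K)$. In particular, the layers identify $\cB^\M$ with $\cQ_1^\M\times\cdots\times\cQ_K^\M$ as a topological space, just as in \cite{Piv}.

A probability measure $\lambda$ on $\cQ_k^\M$ is {\bf harmonically mixing} if $\int\chi\,d\lambda\to0$ as $\rank{\chi}\to\infty$. A {\bf mixing product} is a measure $\lambda_1\otimes\cdots\otimes\lambda_K$ on $\cB^\M$ whose factors are all harmonically mixing. We need only one property of these measures. For any probability measure $\mu$ on $\cB^\M$, let
\begin{equation}\label{rho}
 \rho_\mu(r) \ = \ \sup\left|\int\chi(\ba_k)\,\phi(\bc_k)\ d\mu[\bb]\right|,
\end{equation}
where the supremum is over all $k$, all characters $\chi$ of $\cQ_k^\M$ of rank at least $r$, and all continuous $\phi:\cC_k^\M\to\mathbb{C}$ with $|\phi|\leq1$. Call $\mu$ {\bf layerwise mixing} if $\rho_\mu(r)\to0$ as $r\to\infty$. Every mixing product is layerwise mixing: it makes $\ba_k$ independent of $\bc_k$, so the integral in (\ref{rho}) has modulus at most $|\int\chi\,d\lambda_k|$.

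\begin{thm}\label{main}
Let $\cB$ be nilpotent, and let $\gG$ be nondegenerate over $\cB$. There is a set $\J\subset\N$ of density one such that, for every layerwise mixing measure $\mu$,
\[
 \lim_{\J\ni j\to\infty}\gG^j\mu \ = \ \eta
 \qquad\text{and}\qquad
 \lim_{N\to\infty}\frac1N\sum_{n=1}^N\gG^n\mu \ = \ \eta
\]
in the weak* topology.
\end{thm}

\begin{proof}
Consider the functions $\xi(\bb)=\chi_1(\ba_1)\cdots\chi_K(\ba_K)$, where $\chi_k$ is a character of $\cQ_k^\M$. They are the characters of the abelian group $\cQ_1^\M\times\cdots\times\cQ_K^\M$, whose Haar measure is also $\eta$, because the identification is a bijection at each site. So they span a dense space of continuous functions, and it suffices to show that $\int\xi\circ\gG^j\,d\mu\to0$ along $\J$ whenever $\xi\neq1$.

Let $k$ be the least index with $\chi_k\neq1$. Then $\xi$ depends only on $\bc_{k-1}$, and we regard it as a function on $\cC_{k-1}^\M$. Multiplying $\bc\in\cC_{k-1}^\M$ by $\ba\in\cQ_k^\M$ multiplies the $k$th layer by $\ba$ and leaves the later layers alone. Thus $\xi(\ba\cdot\bc)=\chi_k(\ba)\,\xi(\bc)$.

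Since $\cQ_k$ is a central subgroup of $\cC_{k-1}$, formula (\ref{word}) gives $\gG(\ba\cdot\bc)=\gG(\ba)\cdot\gG(\bc)$, with $\gG(\ba)\in\cQ_k^\M$. The same therefore holds for $\gG^n$. Also, $\gG$ commutes with the quotient map $\cB^\M\to\cC_{k-1}^\M$. Hence
\begin{equation}\label{identity}
 \xi(\gG^n\bb)
 \ = \ \xi\Bigl(\gG^n\bigl(\ba_k\cdot\varsigma_k(\bc_k)\bigr)\Bigr)
 \ = \ (\chi_k\circ\gG^n)(\ba_k)\cdot\xi\Bigl(\gG^n\bigl(\varsigma_k(\bc_k)\bigr)\Bigr).
\end{equation}
The last factor is a continuous function of $\bc_k$ of modulus one, so
\begin{equation}\label{bound}
 \left|\int\xi\circ\gG^n\ d\mu\right| \ \leq \ \rho_\mu\bigl(\rank{\chi_k\circ\gG^n}\bigr).
\end{equation}

It remains to choose $\J$, by the usual diagonal argument (compare \cite[Lemma 1]{HST}). Each $|\cQ_k|$ divides $|\cB|$, so Corollary \ref{diffusion} applies to each $\cQ_k$. As $k$, $\chi$ and $r$ vary, it gives countably many sets $\E_1,\E_2,\ldots$ of density zero. Choose $N_1<N_2<\cdots$ so that $\E_1\cup\cdots\cup\E_i$ has at most $N/i$ elements below $N$ whenever $N\geq N_i$. Let
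\[
 \J \ = \ \N\setminus\bigcup_{i}\bigl(\E_i\cap[N_i,\infty)\bigr).
\]
If $N_i\leq N<N_{i+1}$, then $\J$ omits at most $N/i$ numbers below $N$, so $\J$ has density one. It meets each $\E_i$ in a finite set, so the rank in (\ref{bound}) tends to infinity along $\J$. This proves the first limit. The second follows because $\N\setminus\J$ has density zero.
\end{proof}

\subsection{Initial Measures}

Pivato's theorem, with the corrections described in the Introduction, is contained in the next statement.

\begin{cor}\label{pivato}
Let $\cB$ be nilpotent. Suppose that $|\V|\geq2$ and every $\ell_\fv$ is coprime to $|\cB|$, or merely that $\gG$ is nondegenerate. Then $\gG$ randomizes all of the following measures, along a single set $\J$.
\begin{enumerate}
\item Convex combinations of mixing products and, more generally, mixtures $\int\mu_t\,d\tau[t]$ of a measurable family of mixing products, where $\tau$ is a probability measure.
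\item Limits of such mixtures in total variation norm.
\item Members of the weak*-closed convex hull of any family of mixing products whose factors are harmonically mixing at a uniform rate.
\end{enumerate}
\end{cor}

\begin{proof}
We check that these measures are layerwise mixing. Each integral in (\ref{rho}) is a weak*-continuous linear function of $\mu$, of norm at most one. In particular, $\mu\mapsto\rho_\mu(r)$ is lower semicontinuous, hence measurable.

For {\bf Part 1}, $\rho_\mu(r)\leq\int\rho_{\mu_t}(r)\,d\tau[t]$, which tends to zero by dominated convergence. For {\bf Part 2}, use $\rho_\mu(r)\leq\rho_\nu(r)+\|\mu-\nu\|$. In {\bf Part 3}, the members of the family satisfy a common bound $\rho_\mu(r)\leq\epsilon(r)$ with $\epsilon(r)\to0$, and the measures satisfying this bound form a weak*-closed convex set.
\end{proof}

\begin{example}\label{bernoulli}
Any Bernoulli measure $\mu$ of full support on $\cB^\M$ is layerwise mixing, even if its layers are dependent. Indeed, given $\bc_k$, the sites of $\ba_k$ are independent, and each has one of finitely many fully supported laws on $\cQ_k$. The nontrivial Fourier coefficients of these laws have modulus at most some $\theta<1$, so $\rho_\mu(r)\leq\theta^r$. For an abelian group, this is the familiar proof that such measures are harmonically mixing \cite{PY1}.
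\end{example}

\begin{example}\label{sharp}
Let $\mathbf{e}\in\cB^\M$ be the configuration equal to $e$ everywhere. Its layers are constant configurations. So the point mass $\delta_{\mathbf{e}}$ is a weak* limit of measures $\lambda_1\otimes\cdots\otimes\lambda_K$ in which each $\lambda_k$ is Bernoulli with full support. By Example \ref{bernoulli}, these are mixing products.

(a) \emph{Uniformity cannot be dropped from Part 3 of Corollary \ref{pivato}.} Every automaton (\ref{word}) fixes $\delta_{\mathbf{e}}$, and $\delta_{\mathbf{e}}\neq\eta$. Thus the statement with an unrestricted weak* closure fails for every word.

(b) \emph{Nondegeneracy is necessary.} Suppose that $p$ divides $|\cB|$, and that all total exponents except possibly $\ell_\fv$ vanish mod $p$. This always happens if $|\V|=1$. Being nilpotent, $\cB$ has a homomorphism $\pi$ onto $\Z_{/p}$, and
\[
 \pi\bigl(\gG^n(\bb)_0\bigr) \ = \ \ell_\fv^{\,n}\,\pi(b_{n\fv}).
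\]
Take one of the above mixing products $\mu$ under which each site equals $e$ with probability at least $2/3$. The cylinder set $\{\bb\;;\;\pi(b_0)=0\}$ has $\gG^n\mu$-measure at least $2/3$ for every $n$, but its Haar measure is $1/p$. So $\gG$ does not randomize $\mu$.
\end{example}

\section{Conclusion}

An automaton of the form (\ref{word}) over a finite nilpotent group randomizes all mixing products if and only if it is nondegenerate. The proof is short because the noncommutative part of the dynamics is confined to the last factor of (\ref{identity}), which never has to be computed.

For solvable groups, the analogous layers need not be central. Conjugation then makes the character in (\ref{identity}) depend on $\bc_k$, and its coefficients are no longer those of a polynomial $fP^n$. The question of diffusion in that setting, raised in \cite{Piv}, is not addressed by our argument. It would be interesting to know whether the splitting in Lemma \ref{terms} has a counterpart there.

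\end{document}
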